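\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CM}{\mathrm{CM}}
\newcommand{\CONF}{\mathrm{CONF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\ZZ}{\mathbf{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A Short Proof of the Coding Theorems for the Compound Multiple Access
Channel with Cooperating Encoders}
\author{Claude}
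\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two coding theorems of Wiese, Boche, Bjelakovi\'c
and Jungnickel for the compound multiple access channel, one for a common
message and one for conferencing encoders. The proof covers arbitrary state
sets, partial state information at the senders and arbitrary state information
at the receiver. It gives an explicit error exponent and a weak converse. It
needs no typical sequences and no approximation of channels, and one converse
serves all cases. The original statements need three corrections: the
conferencing function must have rectangular level sets, as every Willems
conference has; the rate region needs a closure when there are infinitely many
states; and the cardinality bound must depend on the number of states. We show
by counterexamples that each uncorrected statement is false.
\end{abstract}

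\section{Introduction}

\subsection{Motivation}

Two base stations that serve one mobile usually know the channel only roughly,
and the links between them have limited capacity. Wiese, Boche, Bjelakovi\'c and
Jungnickel \cite{WBBJ} model this by a compound multiple access channel (MAC)
whose encoders may confer about their messages and their channel state
information (CSI). Their coding theorem measures what such cooperation is worth.
It is also the basis of the later theory of arbitrarily varying MACs with
conferencing \cite{WB}.

Two features make the proof long. One code must serve infinitely many states,
and the converse must produce one auxiliary random variable although the
conference changes with the CSI. We show that each takes only a few lines. What
remains is Markov's inequality and Fano's inequality.

\subsection{Theory}

For a single state, the common message problem was solved by Slepian and Wolf
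\cite{SW} and the conferencing problem by Willems \cite{Wi}. Two states known to
the receiver are treated in \cite{MYK}. The general theorems are due to
\cite{WBBJ}; see also \cite{WBB} for the common message case. We know of no later
proof in this generality. For MACs without cooperation there are universal codes
based on packing lemmas \cite{LH,HC}, and Han and Yagi \cite{HY} have recently
treated mixed MACs by information-spectrum methods.

The direct part in \cite{WBBJ} uses Jahn's hypergraph method \cite{J} and four
lemmas on typical sets. It then quantizes the channels as in \cite{BBT} and
controls the resulting loss in rate and in error probability. We observe instead
that every block transition probability is one of polynomially many monomials in
the entries of the channel. Take one near-maximizing state for each monomial.
These states control the error of every code in all other states. They belong to
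the given family, so there is no rate loss to estimate, and a plain threshold
decoder finishes the proof.

The converse in \cite{WBBJ} passes through an auxiliary MAC and needs a further
lemma on repeated codewords. We draw the message twice: first uniformly, and then
uniformly among the messages with the same conference outcome. The first draw
serves as the auxiliary variable, and its law does not depend on the CSI.

Several ingredients are borrowed. Threshold decoding goes back to Shannon
\cite{Sh}; for MACs see Han \cite{Han}. Maximizing the likelihood type by type is
familiar from Shtarkov \cite{Sht}, and polynomially large covering families of
channels occur in \cite{BBT,FL}. A close relative of our Lemma~\ref{lem:dom} is
\cite[Lemma~2]{HY}, where a mixture dominates most of its components. The
reduction of conferencing to a common message is due to Willems \cite{Wi}, and we
exchange CSI as in \cite{WBBJ}. The independence of the messages given the
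conference also comes from \cite{Wi}; it is the rectangle property of
communication complexity \cite{Yao}. Our first counterexample is an instance of
the cooperation facilitator gain found by Noorzad, Effros and Langberg
\cite{NEL}, in the one-bit form studied in \cite{KEL}. We have not seen the second
counterexample elsewhere.

\subsection{Organization of the Paper}

Section~\ref{sec:model} states the theorems and compares them with those of
\cite{WBBJ}. Sections~\ref{sec:ach} and~\ref{sec:conv}, together with a tail bound
in the Appendix, contain the whole proof. Section~\ref{sec:ex} justifies the
corrections and is not used in the proof.

\subsection{Notation}

Logarithms are natural. We put $[M]=\{1,\dots,M\}$, $a^+=\max(a,0)$, and
$\bar\nu=3-\nu$ for $\nu=1,2$. Bold letters denote words of length $n$. The letter
$S$ always ranges over the four sets
\[
  \{1\},\quad\{2\},\quad\{1,2\},\quad\{0,1,2\},
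\]
written $1,2,12,012$ in subscripts. We set $S^c=\{0,1,2\}\setminus S$. For random
variables $X_S=(X_\nu)_{\nu\in S}$, and for rates $R_S=\sum_{\nu\in S}R_\nu$. For
nonnegative numbers,
\begin{equation}\label{eq:plus}
  \sum_i(a_i-b)^+\le\Bigl(\sum_ia_i-b\Bigr)^+ .
\end{equation}

\section{Channel Model and Main Results}\label{sec:model}

\subsection{The Channel Model}

Let $\X_1,\X_2,\Z$ be finite. A compound MAC is a nonempty set $\W$ of channels
$W(z|x_1,x_2)$, called states. One state acts memorylessly on the whole block.
Sender $\nu$ knows $\tau_\nu(W)$, where $\tau_\nu(\cdot)$ maps $\W$ into a finite
set $T_\nu$. The receiver knows $\rho(W)$, where $\rho$ is any function. We write
$T=T_1\times T_2$, $\tau=(\tau_1,\tau_2)$ and $\W_\tau=\{W:\tau(W)=\tau\}$.

One notion of code covers both problems. Let $C=(C_1,C_2)$ be a pair of
nonnegative conferencing capacities.

\begin{defn}
A \emph{code} of blocklength $n$ with message set
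$\M=[M_0]\times[M_1]\times[M_2]$ consists of a conferencing function
$g(m_1,m_2,\tau)$, encoders $f_1,f_2$ and a decoder $\Phi$. For $\nu=1,2$ we
require that
\begin{equation}\label{eq:range}
  g\text{ takes at most }e^{nC_\nu}\text{ values when }
  (m_{\bar\nu},\tau_{\bar\nu})\text{ is fixed.}
\end{equation}
Sender $\nu$ transmits $f_\nu(m_0,m_\nu,g(m_1,m_2,\tau),\tau_\nu)\in\X_\nu^n$, and
the receiver outputs $\Phi(\zz,\rho(W))\in\M$. The \emph{rates} are
$\frac1n\log M_\nu$. Let $\lambda(W)$ be the probability of wrong decoding in
state $W$ for a uniformly distributed message. The \emph{error} of the code is
$\sup_{W\in\W}\lambda(W)$.
\end{defn}

A rate vector $R\ge0$ is \emph{achievable} with a class of codes if, for every
$\eps>0$ and all large $n$, the class contains a code with rates at least
$R_\nu-\eps$ and error at most $\eps$. The achievable vectors form the
\emph{capacity region}.

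Let $\Pi(C)$ be the set of families $p=(p_\tau)_{\tau\in T}$ of distributions
\[
  p_\tau(u,x_1,x_2)=p_0(u)\,p_{1\tau}(x_1|u)\,p_{2\tau}(x_2|u),
\]
where $u$ ranges over some finite set $\U$, and where $p_{\nu\tau}$ depends only
on $\tau_\nu$ if $C_{\bar\nu}=0$. The four possible cases are the classes
$\Pi_1,\dots,\Pi_4$ of \cite{WBBJ}. For $W\in\W_\tau$ let $(U,X_1,X_2,Z)$ have the
law $p_W=p_\tau W$. Put $X_0=U$ and
\[
  I_S=I_S(p,W)=I(X_S;Z|X_{S^c})=H(Z|X_{S^c})-H(Z|X_1,X_2).
\]
The chain rule and the conditional independence of the inputs give
\begin{equation}\label{eq:mono}
  \max(I_1,I_2)\le I_{12}\le\min(I_1+I_2,\,I_{012}).
\end{equation}
Let $\R(p,C)$ be the set of nonnegative triples that satisfy, for every $W\in\W$,
\begin{align*}
  R_1&\le I(X_1;Z|X_2,U)+C_1, & R_1+R_2&\le I(X_1,X_2;Z|U)+C_1+C_2,\\
  R_2&\le I(X_2;Z|X_1,U)+C_2, & R_0+R_1+R_2&\le I(X_1,X_2;Z).
\end{align*}
With $C_{12}=C_1+C_2$ and $C_{012}=0$, these conditions read $R_S\le I_S+C_S$.

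\subsection{The MAC with Common Message}

A code$_\CM$ is a code with $C=(0,0)$. Its function $g$ is constant by
\eqref{eq:range}. Define
\[
  \mathcal C^*_\CM=\cl\bigcup_{p\in\Pi(0)}\R(p,0).
\]

\begin{theorem}\label{thm:cm}
For every $\rho$, the capacity region for codes$_\CM$ is $\mathcal C^*_\CM$.
Moreover:
\begin{itemize}
\item[(a)] Let $R$ lie in this region, $0<\eps\le1$ and
$\zeta=\eps^2/(300|\Z|)$. For all large $n$ there is a code with rates at least
$R_\nu-\eps$ and error at most $e^{-n\zeta}$ whose decoder ignores $\rho$.
\item[(b)] For every $\eps>0$ there is a $\lambda>0$ such that, for all large $n$,
every code whose rate vector has $\ell^1$-distance at least $\eps$ from the region
has error greater than $\lambda$.
\item[(c)] The region is convex. If $\W$ is finite, the closure can be omitted and
one can take $|\U|\le|\W|\min(|\X_1||\X_2|+2,\,|\Z|+3)$.
\end{itemize}
\end{theorem}

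\subsection{The MAC with Conferencing Encoders}

\begin{defn}
The function $g$ is \emph{rectangular} if, for each $\tau$, every level set of
$g(\cdot,\cdot,\tau)$ is a product $A_1\times A_2$. A code$_\CONF$ is a code with
$M_0=1$ and rectangular $g$.
\end{defn}

\begin{ex}[Willems conferences]\label{ex:willems}
Let the senders talk for any number of rounds. Each utterance is a function of
the speaker's message, its CSI and what it has heard so far. The sequence of
utterances of sender $\nu$ has at most $e^{nC_\nu}$ possible values. Then the
transcript $g$ satisfies \eqref{eq:range}. A given transcript occurs exactly when
each sender, on hearing the other's part of it, would produce its own part. For
fixed $\tau$ this is one condition on $m_1$ and one on $m_2$, so $g$ is
rectangular. A conference with a single round is called \emph{one-shot}.
\end{ex}

Define
\[
  \mathcal C^*_\CONF(C)=\cl\bigcup_{p\in\Pi(C)}
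  \{(R_1,R_2):(0,R_1,R_2)\in\R(p,C)\}.
\]

\begin{theorem}\label{thm:conf}
For all $C_1,C_2\ge0$ and every $\rho$, the capacity region for codes$_\CONF$ is
$\mathcal C^*_\CONF(C)$. Statements (a)--(c) hold for these codes and this region,
and in (a) a one-shot Willems conference suffices.
\end{theorem}

\begin{rem}\label{rem:diff}
These are Theorems 1 and 2 of \cite{WBBJ}, with $\zeta$ made explicit and with
three corrections. In each case the original assertion is false.
\begin{enumerate}
\item In \cite{WBBJ} the converse is claimed for every $g$ satisfying
\eqref{eq:range}. Its proof treats the inputs as independent given the value of
$g$, which is what rectangularity guarantees. Section~\ref{sec:exA} refutes the
unrestricted claim. If $C_1=0$ or $C_2=0$, then $g$ depends on at most one message
and is automatically rectangular.
\item In \cite{WBBJ} no closure is taken. By (c) this is correct for finite $\W$.
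Section~\ref{sec:exB} shows that it fails for some infinite $\W$.
\item In \cite{WBBJ} the bound on $|\U|$ appears without the factor $|\W|$.
Section~\ref{sec:exB} shows that no bound in terms of the alphabets alone exists,
even for finite $\W$ and no CSI.
\end{enumerate}
\end{rem}

\section{The Achievability Proofs}\label{sec:ach}

All decoders in this section ignore $\rho$.

\subsection{The MAC with Common Message}

\subsubsection{Polynomially Many States Suffice}

Put $K=|T|(n+1)^{|\X_1||\X_2||\Z|}$.

\begin{lem}\label{lem:dom}
There is a set $\W_n\subset\W$ of at most $K$ states such that every code of
blocklength $n$ whose decoder ignores $\rho$ satisfies
\[
  \sup_{W\in\W}\lambda(W)\le2\sum_{V\in\W_n}\lambda(V).
\]
\end{lem}

\begin{proof}
The probability $W^n(\zz|\xx_1,\xx_2)$ is a monomial in the entries of $W$ with
exponents in $\{0,\dots,n\}$. For each such monomial and each nonempty $\W_\tau$,
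put into $\W_n$ one state of $\W_\tau$ at which the monomial is at least half its
supremum over $\W_\tau$. Then $|\W_n|\le K$, and every $W\in\W_\tau$ satisfies
\[
  W^n(\zz|\xx_1,\xx_2)\le2\sum_{V\in\W_n\cap\W_\tau}V^n(\zz|\xx_1,\xx_2)
  \qquad\text{for all }\xx_1,\xx_2,\zz .
\]
All states in $\W_\tau$ use the same codewords and the same decoder. Sum over the
wrongly decoded $\zz$ and average over the messages.
\end{proof}

\subsubsection{The Random Code}

\begin{lem}\label{lem:code}
Let $p\in\Pi(0)$, $R\in\R(p,0)$ and $0<\delta\le1$. For all positive integers
$M_\nu\le e^{n(R_\nu-2\delta)^+}$ there is a code$_\CM$ with these message sizes
and error at most $16K^2e^{-n\delta^2/(8|\Z|)}$.
\end{lem}

\begin{proof}
\emph{Encoding.} Draw independent words $\XX_0(m_0)$ from $p_0^n$. Given these,
draw all codewords $\XX_\nu^{\tau_\nu}(m_0,m_\nu)$ independently from
$p_{\nu\tau}^n(\cdot|\XX_0(m_0))$, a law that depends on $\tau$ only through
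$\tau_\nu$. Let $\XX^\tau(m)$ be the triple of words belonging to $m$ and $\tau$.
Its law is $p_\tau^n$.

\emph{Decoding.} For a state $V$ put, with $0/0=0$,
\[
  L_{V,S}(\xx,\zz)=\prod_{t=1}^n\frac{V(z_t|x_{1,t},x_{2,t})}{p_V(z_t|x_{S^c,t})}.
\]
Say that $V$ \emph{accepts} $m$ if
$L_{V,S}(\XX^{\tau(V)}(m),\zz)>e^{n(R_S-\delta)}$ for all four $S$. If exactly one
message is accepted by some $V\in\W_n$, the decoder outputs it. Otherwise it
outputs a fixed message.

Suppose that $m$ is sent in a state $W\in\W_n$ and that $\ZZ$ is received.

\emph{The true message.} The variable $\log L_{W,S}(\XX^{\tau(W)}(m),\ZZ)$ is a sum
of $n$ independent copies of $\xi=\log\bigl(W(Z|X_1,X_2)/p_W(Z|X_{S^c})\bigr)$.
Here
\[
  \EE\xi=I_S\ge R_S,\qquad \EE e^{-\xi}\le1,\qquad
  \EE e^{\xi}\le\EE\frac1{p_W(Z|X_{S^c})}\le|\Z| .
\]
Thus $\EE e^{|\xi|}\le2|\Z|$. By the tail bound in the Appendix, $W$ fails to
accept $m$ with probability at most $4e^{-n\delta^2/(8|\Z|)}$.

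\emph{The other messages.} To $m'\ne m$ assign the set $S=\{0,1,2\}$ if
$m_0'\ne m_0$, and $S=\{\nu:m'_\nu\ne m_\nu\}$ otherwise. By \eqref{eq:plus}, the
number of $m'$ with a given $S$ is at most
\[
  \prod_{\nu\in S}M_\nu-1\le e^{n(R_S-2\delta)^+}-1\le e^{n(R_S-2\delta)} .
\]
Fix such an $m'$ and a $V\in\W_n$, and write $\XX'=\XX^{\tau(V)}(m')$. Given
$\XX'_{S^c}$, the words $\XX'_S$ are independent of the transmitted words, hence of
$\ZZ$. This holds whether or not $\tau(V)=\tau(W)$. Averaging over $\XX'_S$ turns
the numerator of $L_{V,S}$ into its denominator, so $\EE L_{V,S}(\XX',\ZZ)\le1$. By
Markov's inequality, $V$ accepts $m'$ with probability at most
$e^{-n(R_S-\delta)}$.

Summing over $m'$, $S$ and $V$, we obtain for every $W\in\W_n$
\[
  \EE\lambda(W)\le4e^{-n\delta^2/(8|\Z|)}+4Ke^{-n\delta}
  \le8Ke^{-n\delta^2/(8|\Z|)} .
\]
Some codebook therefore has
$\sum_{W\in\W_n}\lambda(W)\le8K^2e^{-n\delta^2/(8|\Z|)}$. Apply
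Lemma~\ref{lem:dom}.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:cm}(a)}

Put $\delta=\eps/6$ and
\[
  N(a)=\bigl\lfloor e^{n(a-2\delta)^+}\bigr\rfloor\ge\tfrac12e^{n(a-2\delta)} .
\]
After changing each rate by at most $\delta$, we may assume that $R\in\R(p,0)$ for
some $p\in\Pi(0)$. Apply Lemma~\ref{lem:code} with $M_\nu=N(R_\nu)$. Each rate
loses at most $3\delta+(\log2)/n$ in total. Since $K$ is polynomial in $n$ and
$\delta^2/(8|\Z|)>\zeta$, the error is at most $e^{-n\zeta}$ for large $n$.
\hfill$\square$

\subsection{The MAC with Conferencing Encoders}

Keep $\delta$ and $N$. As before we may assume that $(0,R_1,R_2)\in\R(p,C)$ with
$p\in\Pi(C)$. Split $R_\nu=a_\nu+b_\nu$, where $a_\nu=\min(R_\nu,C_\nu)$ and
$b_\nu=(R_\nu-C_\nu)^+$. Let the message of sender $\nu$ be a pair
$(i_\nu,j_\nu)\in[N(a_\nu)]\times[N(b_\nu)]$.

If $C_\nu>0$, sender $\nu$ announces $(i_\nu,\tau_\nu)$. This is allowed because
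$|T_\nu|N(a_\nu)\le e^{nC_\nu}$ for large $n$. If $C_\nu=0$, then $i_\nu=1$ and the
sender is silent. After this one-shot conference both senders know $(i_1,i_2)$,
and sender $\nu$ knows every component of $\tau$ on which $p_{\nu\tau}$ may depend.
So $p$ is admissible for the common message problem with this improved CSI.

The triple $(a_1+a_2,b_1,b_2)$ lies in $\R(p,0)$. Indeed, $b_\nu\le I_\nu$, and the
three rates sum to $R_1+R_2\le I_{012}$. If both $b_\nu$ are positive, then
$b_1+b_2=R_1+R_2-C_1-C_2\le I_{12}$. If one of them vanishes, then
$b_1+b_2\le I_{12}$ by \eqref{eq:mono}.

Apply Lemma~\ref{lem:code} with common message $(i_1,i_2)$ and private messages
$j_1,j_2$. The size $N(a_1)N(a_2)$ is permitted by \eqref{eq:plus}. Each rate loses
at most $5\delta+(\log4)/n$ in total, and the error is again at most $e^{-n\zeta}$
for large $n$. This proves Theorem~\ref{thm:conf}(a). \hfill$\square$

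\subsection{Convexity and Bound on $|\U|$}

Part (c) follows by the usual arguments, for both theorems at once. Choose between
$p'$ and $p''$ by a coin of bias $\alpha$, and include the outcome in $U$. The
resulting $p\in\Pi(C)$ satisfies
$I_S(p,W)\ge\alpha I_S(p',W)+(1-\alpha)I_S(p'',W)$. This is an equality if
$0\notin S$, and otherwise follows from the concavity of $H(Z)$. Hence the regions
are convex.

Let $\W$ be finite. The tuple $q(u)=(p_{\nu\tau}(\cdot|u))_{\nu,\tau}$ lies in the
compact convex set of tuples permitted by $\Pi(C)$. For each $W$, the three numbers
$I_1,I_2,I_{12}$ are $p_0$-averages of continuous functions of $q(u)$. The number
$I_{012}$ is determined by $|\X_1||\X_2|-1$ such averages, which give the law of
$(X_1,X_2)$. It is also determined by $|\Z|$ such averages, which give the law of
$Z$ and $H(Z|X_1,X_2)$. So it is enough to preserve
$d=|\W|\min(|\X_1||\X_2|+2,|\Z|+3)$ averages.

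By the Fenchel--Eggleston--Carath\'eodory theorem \cite[Appendix~A]{EK}, a point in
the convex hull of a compact connected subset of $\mathbb R^d$ is a convex
combination of at most $d$ of its points. Thus $|\U|\le d$ suffices. Then $p$ ranges
over a compact set and the $I_S$ are continuous, so the unions are closed.
\hfill$\square$

\section{The Converses}\label{sec:conv}

We prove (b) for both theorems together. Consider any code with rectangular $g$,
rates $R_\nu=\frac1n\log M_\nu$ and error at most $\lambda\le1/2$.

\subsection{The Auxiliary Random Variable}

Let $\tilde J$ be uniform on $\M$. For a given $\tau$, let $A_1\times A_2$ be the
level set of $g(\cdot,\cdot,\tau)$ that contains $(\tilde J_1,\tilde J_2)$. Draw
the message $J$ uniformly from $\{\tilde J_0\}\times A_1\times A_2$. These boxes
partition $\M$, so $J$ is uniform on $\M$. Let $\XX_1,\XX_2$ be its codewords under
the CSI $\tau$. With an independent uniform $Q\in[n]$, put
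\[
  U=(Q,\tilde J),\qquad X_\nu=X_{\nu,Q}\quad(\nu=1,2).
\]

The laws of $(U,X_1,X_2)$ for $\tau\in T$ form a family $p\in\Pi(C)$. First, the law
of $U$ does not depend on $\tau$. Second, given $U$, the common message and the
value of $g$ are fixed and $J_1,J_2$ are independent, so $X_1,X_2$ are independent.
Third, if $C_{\bar\nu}=0$, then $g$ ignores $(m_{\bar\nu},\tau_{\bar\nu})$, so
$A_\nu$ and the law of $X_\nu$ given $U$ do not depend on $\tau_{\bar\nu}$.

For fixed $\tilde J_{\bar\nu}$, the possible sets $A_\nu$ partition $[M_\nu]$ into at
most $e^{nC_\nu}$ parts, by \eqref{eq:range}. Hence
$\EE|A_\nu|^{-1}\le e^{nC_\nu}/M_\nu$, and Jensen's inequality gives
\begin{equation}\label{eq:left}
  H(J_\nu|\tilde J)=\EE\log|A_\nu|\ge n(R_\nu-C_\nu)\qquad(\nu=1,2).
\end{equation}

\subsection{The Rate Bounds}

Let $\ZZ$ be the output in a state $W\in\W_\tau$, and let $Z=Z_Q$. Then
$(U,X_1,X_2,Z)$ has the law $p_W$. For fixed $W$ the decoder is a function of $\ZZ$
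alone, whatever $\rho$ is. Fano's inequality gives $H(J|\ZZ)\le1+\lambda\log|\M|$.
Since $\log|\M|\le n\log|\Z|+H(J|\ZZ)$ and $\lambda\le1/2$, we obtain
\[
  H(J|\ZZ)\le n\Delta,\qquad\text{where }\Delta=2\lambda\log|\Z|+2/n .
\]
The channel is memoryless, so $H(\ZZ|J,\tilde J)=H(\ZZ|J)=nH(Z|X_1,X_2)$.

Let $0\notin S$. By \eqref{eq:left} and the independence of $J_0,J_1,J_2$ given
$\tilde J$,
\begin{align*}
  n(R_S-C_S)&\le H(J_S|J_{S^c},\tilde J)\\
  &\le H(\ZZ|J_{S^c},\tilde J)-H(\ZZ|J,\tilde J)+n\Delta\\
  &\le nH(Z|X_{S^c})-nH(Z|X_1,X_2)+n\Delta=n(I_S+\Delta).
\end{align*}
The last inequality uses subadditivity of entropy and the fact that $X_{S^c}$ is a
function of $(Q,J_{S^c},\tilde J)$. For the remaining set $S$,
\[
  nR_{012}=H(J)\le H(\ZZ)-H(\ZZ|J)+n\Delta\le n(I_{012}+\Delta).
\]

Thus one family $p$ satisfies $R_S\le I_S(p,W)+C_S+\Delta$ for all $S$ and all
$W\in\W$. By \eqref{eq:plus}, the triple with entries $(R_\nu-\Delta)^+$ lies in
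$\R(p,C)$. The rate vector of the code is therefore within $3\Delta$ of the claimed
region. Given $\eps$, we have $3\Delta<\eps$ for small $\lambda$ and large $n$. This
proves (b) and completes the proof of Theorems~\ref{thm:cm} and~\ref{thm:conf}.
\hfill$\square$

\section{Counterexamples}\label{sec:ex}

We now justify Remark~\ref{rem:diff}. There is no CSI in these examples. Both use
the binary adder channel $Z=X_1+X_2$ with inputs in $\{0,1\}$. For independent
inputs its output entropy is at most $3/2$ bits \cite[Chapter~4]{EK}.

\subsection{A Conference That Is Not Rectangular}\label{sec:exA}

Let $\W$ consist of the adder channel, let $\ell$ be odd, and let
$C_1=C_2=(\log2)/\ell$. In $\mathcal C^*_\CONF(C)$ the sum rate is at most
$3\ell/2+2$ bits per $\ell$ channel uses.

Cut the codewords into blocks of length $\ell$, leaving any remainder unused. For
each block let $g$ report whether the two codewords differ in more than $\ell/2$
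positions. If they do, sender 2 complements its block before sending it. This $g$
has at most $2^{n/\ell}$ values, so it satisfies \eqref{eq:range}.

The result is a deterministic MAC on blocks. Give it independent uniform inputs.
The set of positions where the transmitted blocks differ is then uniform over the
$2^{\ell-1}$ sets of size less than $\ell/2$, and it is independent of the first
input. The output reveals exactly this set and the first input outside it. Its
entropy in bits is therefore
\[
  (\ell-1)+\EE\max(B,\ell-B)=3\ell/2-1+\EE|B-\ell/2|,
  \qquad B\sim\mathrm{Bin}(\ell,1/2).
\]
This sum rate is achievable, by Theorem~\ref{thm:cm} for the block channel at the
point $(0,I_1,I_{12}-I_1)$. As $\EE|B-\ell/2|\to\infty$, it exceeds $3\ell/2+2$ for
large $\ell$. So the converse fails for general $g$, even with a single state.

\subsection{A Rate Point That Needs an Infinite Auxiliary Alphabet}\label{sec:exB}

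\subsubsection{Common Message}

Let $\X_1=\X_2=\{x\in\mathbb C:x^3=1\}$. On this set
$1_{\{x'=x\}}=(1+2\re(x'\bar x))/3$. So a law with mean $a$ gives $x$ the mass
$(1+2\re(a\bar x))/3$, and every $a$ with $|a|\le1/2$ occurs. Independent inputs
with means $a_1,a_2$ agree with probability $(1+2\re(a_1\bar a_2))/3$.

Consider the following channels with binary output. The channel $V_*$ outputs
$1_{\{x_1=x_2\}}$, and for $\phi\in[0,2\pi]$,
\[
  V_\phi(1|x_1,x_2)=\tfrac12+\tfrac14\re\bigl(e^{-i\phi}(x_1+x_2)\bigr).
\]
Let $p^\circ$ be the law under which $U$ is uniform on the circle $|u|=1/2$ and the
inputs are conditionally independent with mean $U$. Then
$I_{12}(p^\circ,V_*)=\log2$, and $I_{12}(p^\circ,V_\phi)$ is positive and continuous
in $\phi$. Let $r>0$ be the least of all these values.

Form $\W$ by following each of these channels $V$ with an erasure channel that
passes its input with probability $r/I_{12}(p^\circ,V)$. Erasure multiplies every
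$I_S$ by this probability, so $I_{12}(p^\circ,W)=r$ for all $W\in\W$. If the circle
is replaced by the vertices of finer and finer regular polygons, then $I_{12}\to r$
uniformly in $W$, by uniform continuity. Symmetry and \eqref{eq:mono} give
$I_1=I_2\ge I_{12}/2$. Hence $(0,r/2,r/2)\in\mathcal C^*_\CM$, and this point is
achievable. By the next lemma it lies in no $\R(p,0)$.

\begin{lem}\label{lem:circle}
No $p$ with finite $\U$ satisfies $I_{12}(p,W)\ge r$ for all $W\in\W$.
\end{lem}

\begin{proof}
Suppose that $p$ does. Put $a_\nu=\EE[X_\nu|U]$ and $w=a_1+a_2$. From
$I_{12}(p,V_*)\ge\log2$ we get $\PP[X_1=X_2|U]=1/2$, that is,
$\re(a_1\bar a_2)=1/4$. Hence $|w|^2=|a_1-a_2|^2+1\ge1$.

Let $h$ be the binary entropy function. For $|t|\le2$,
\[
  F(t):=\log2-h\bigl(\tfrac12+\tfrac t4\bigr)=\sum_{j\ge1}c_jt^{2j},
  \qquad c_j=\frac{4^{-j}}{2j(2j-1)},
\]
and
\begin{equation}\label{eq:F}
  I_{12}(p,V_\phi)=\EE F\bigl(\re(e^{-i\phi}(X_1+X_2))\bigr)
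  -\EE F\bigl(\re(e^{-i\phi}w)\bigr).
\end{equation}
Expanding the powers of the cosine gives, for integers $k\ge0$ and $0<|v|\le2$,
\[
  \frac1{2\pi}\int_0^{2\pi}F\bigl(\re(e^{-i\phi}v)\bigr)e^{6ik\phi}\,d\phi
  =\Bigl(\frac v{|v|}\Bigr)^{6k}F_k(|v|),\qquad
  F_k(s)=\sum_{j\ge1}c_j\binom{2j}{j+3k}\Bigl(\frac s2\Bigr)^{2j}.
\]
Each $F_k$ is positive and strictly increasing on $(0,2]$.

Under both $p$ and $p^\circ$, the sum $v=X_1+X_2$ satisfies $(v/|v|)^6=1$, and $|v|$
equals $1$ or $2$ with probability $1/2$ each. So the first term of \eqref{eq:F} has
the same Fourier coefficient of order $6k$ under both laws. Under $p^\circ$, the
variable $w$ is uniform on the unit circle. Thus
$D(\phi)=I_{12}(p,V_\phi)-I_{12}(p^\circ,V_\phi)$ satisfies
\[
  \frac1{2\pi}\int_0^{2\pi}D(\phi)e^{6ik\phi}\,d\phi
  =1_{\{k=0\}}F_0(1)-\EE\bigl[(w/|w|)^{6k}F_k(|w|)\bigr],
\]
where the expectation is under $p$. We have $D\ge0$ by assumption, and $|w|\ge1$.
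The case $k=0$ therefore forces $|w|=1$ almost surely and $D=0$. The other cases
then give $\EE w^{6k}=0$ for all $k\ge1$. Hence $\EE P(w^6)=P(0)$ for every
polynomial $P$. This fails for a polynomial whose zeros are exactly the finitely
many values of $w^6$.
\end{proof}

\subsubsection{Conferencing}

Put an adder channel with output $Z'$ in parallel with every state of $\W$. Let
$\sigma$ be the supremum of $H(Z'|U)$ over the laws with finite $\U$ and
conditionally independent inputs that make $Z'$ uniform on $\{0,1,2\}$. Then
$0\le\sigma\le\frac32\log2<\log3$. Choose any $C_1,C_2\ge0$ with sum
$\log3-\sigma$, and put $R_\nu=(r+\sigma)/2+C_\nu$. Thus $R_1+R_2=r+\log3$.

Use a polygon law on the first component. On the adder use an independent, nearly
optimal law, symmetrized by a fair coin in $U$ that swaps the senders. The $I_S$ of
the two components add, which shows that $(R_1,R_2)\in\mathcal C^*_\CONF(C)$.

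Suppose that $(0,R_1,R_2)\in\R(p,C)$ for some $p$. In the state built from $V_*$ we
have $r+\log3\le I_{012}\le r+H(Z')$. So $Z'$ is uniform and $H(Z'|U)\le\sigma$. In
every state, the constraint $I_{12}\ge r+\sigma$ then forces
$I(X_1,X_2;Z|U)\ge r$ on the first component. This contradicts
Lemma~\ref{lem:circle}. Hence the closure is needed in both theorems.

\subsubsection{Finitely Many States}

Take either example with its rate point, and fix an integer $d$. The laws with
$\U=[d]$ form a compact set. Those that satisfy the four rate constraints in a given
state form a closed subset. These subsets have empty intersection, so finitely many
of them already do. The corresponding states form a finite compound MAC for which
the point is achievable but requires $|\U|>d$. The channel alphabets do not depend
on $d$.

\section{Conclusion and Outlook}

Both coding theorems follow from two devices: choosing one state per monomial, and
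redrawing the message inside its conference rectangle. The first gives an error
exponent that depends only on the rate gap and the output alphabet. The second
treats two-way, one-way and absent conferencing together.

We have not determined the capacity region for conferencing functions that are not
rectangular. By Section~\ref{sec:exA} it can be strictly larger, and finding it is a
problem about cooperation facilitators \cite{NEL}. We also leave open how fast the
auxiliary alphabet must grow with the number of states.

\appendix

The following is a standard form of the Chernoff bound.

\begin{lem}
Let $\xi_1,\dots,\xi_n$ be independent copies of a random variable $\xi$ with
$\EE e^{|\xi|}\le b$. For $0<\delta\le1$,
\[
  \PP\Bigl[\sum_{t=1}^n\xi_t\le n(\EE\xi-\delta)\Bigr]\le e^{-n\delta^2/(4b)} .
\]
\end{lem}

\begin{proof}
For $0\le s\le1$ the exponential series gives $e^{-s\xi}\le1-s\xi+s^2e^{|\xi|}$.
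Hence $\EE e^{-s\xi}\le\exp(-s\EE\xi+s^2b)$. By Markov's inequality the probability
is at most $\exp(-n(s\delta-s^2b))$. Take $s=\delta/(2b)$.
\end{proof}

\end{document}
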